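# Canards Existence at Pseudo Singular Points of Any Corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginoux and Llibre showed that a system with two *slow* and two *fast* variables has a canard when a coefficient $\sigma_2$ of its *normalized slow dynamics* is negative at a *pseudo singular point*. Like the theorem of Wechselberger on which it rests, this result is local and requires a non-degenerate fold with a simple zero eigenvalue. We remove these restrictions. For any number of slow and fast variables, and for singular canards along which hyperbolicity is lost transversally, we give a necessary and sufficient condition for persistence, smoothly in $\varepsilon$, under every smooth perturbation. At a point of corank $r$ this yields a test on two $r\times r$ matrices. It covers cusps, multiple folds and Bogdanov–Takens points, with no symmetry assumption. We apply it to coupled FitzHugh–Nagumo equations and to the Hodgkin–Huxley model.

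## 1. Introduction

Benoît [2] proved in 1983 that a pseudo singular point of saddle type, a notion due to Argémi [1], produces canards in $\mathbb R^3$. Szmolyan and Wechselberger [15] treated saddles and nodes by blow-up. Benoît [3] constructed canards regular in $\varepsilon$ at non-resonant nodes of analytic systems. Wechselberger [18] then allowed $k\ge2$ slow and $m\ge1$ fast variables. For $k=m=2$, Ginoux and Llibre [8] expressed his saddle condition as $\sigma_2<0$. In these works the fast Jacobian has a simple zero eigenvalue and the critical manifold has a non-degenerate fold.

Beyond folds the known results are more special. Canalis-Durand, Ramis, Schäfke and Sibuya [4] obtained local canards in any dimension for analytic equations with control parameters. De Maesschalck and Dumortier [6] treated degenerate turning points in the plane. Kristiansen and Pedersen [12] and Vo and Wang [17] studied cusps of symmetric systems, where the primary canard lies in an invariant plane. Double folds occur in coupled FitzHugh–Nagumo equations [9]. Jumps at Bogdanov–Takens points and at hyperbolic umbilics were analyzed in [5] and [11].

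This work gives one criterion for all these geometries.

- Theorem 1 characterizes the singular canards that persist smoothly in $\varepsilon$. It holds for $C^\infty$ systems, along a whole arc, through finitely many singular points.
- Theorem 2 gives an algebraic test at a point of any corank: $\det(K+nB)\neq0$ for $n=1,2,\dots$
- Corollary 3 shows that the test $\sigma_2<0$ needs neither a fold nor a simple zero eigenvalue.

To our knowledge these results are new, apart from the cases just listed.

We use no normal form or blow-up analysis of the full system. The main step is a polynomial bound for a right inverse of the variational equation. Its proof adapts the radial point estimates of Melrose [13] and Vasy [16], which Dyatlov and Zworski [7] used uniformly in a small viscosity. Our surjectivity condition and the analytic part of Theorem 2 extend ideas of [3, 4]. The fragility of delayed Hopf bifurcation without analyticity was observed by Neishtadt [14].

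Sec. 2 contains the definitions and Sec. 3 the results. Secs. 4 and 5 treat the neuronal models. The linear estimate is proved in the Appendix.

## 2. Definitions

### 2.1 Singularly perturbed systems

We consider
$$\dot x=f(x,y,\varepsilon),\qquad \varepsilon\dot y=g(x,y,\varepsilon),\qquad x\in\mathbb R^k,\ y\in\mathbb R^m. \tag{1}$$
With $z=(x,y)$, $F=(f,g)$ and $E_\varepsilon=\operatorname{diag}(\mathrm{Id}_k,\varepsilon\,\mathrm{Id}_m)$, this reads $E_\varepsilon\dot z=F(z,\varepsilon)$. *Smooth* means $C^\infty$, and $F$ is smooth. A function is *flat* in a variable if all its derivatives vanish where that variable is zero. An omitted argument $\varepsilon$ is zero.

### 2.2 Reduced slow system

A *reduced solution* is a smooth curve $\gamma$ on a compact interval $I$ with $E_0\dot\gamma=F(\gamma)$. Along it we put
$$A(t)=g_y(\gamma(t)),\qquad \mathcal L_0u=E_0\dot u-DF(\gamma(t))\,u .$$
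We call $\gamma$ *persistent* if, for every smooth $h(t,z,\varepsilon)$, the system
$$E_\varepsilon\dot z=F(z,\varepsilon)+\varepsilon h(t,z,\varepsilon) \tag{2}$$
has solutions $z(t,\varepsilon)$, smooth on some $I\times[0,\varepsilon_0]$, with $z(t,0)=\gamma(t)$. In particular (1) then has solutions that are $O(\varepsilon)$-close to $\gamma$ on all of $I$.

### 2.3 Critical times and canards

A matrix is *hyperbolic* if it has no eigenvalue on the imaginary axis. A time $t_0$ is *critical* if $A(t_0)$ is not hyperbolic.

If $r=\dim\ker A(t_0)>0$, we call $r$ the *corank*. Let the columns of $R$ and the rows of $L$ be bases of the right and left kernels of $A(t_0)$, and put
$$B=L\dot A(t_0)R .$$
We consider three types of critical times.

- **(S)** The only eigenvalue on the imaginary axis is $0$. It is semisimple, of any multiplicity, and $(LR)^{-1}B$ is hyperbolic.
- **(Z)** The only eigenvalue on the imaginary axis is $0$, and $\det A(t)$ has a simple zero at $t_0$. The latter means $r=1$ and $B\ne0$. The Jordan block may have any size.
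- **(H)** The only eigenvalues on the imaginary axis form a simple non-zero pair $\lambda,\bar\lambda$, and $\operatorname{Re}\dot\lambda(t_0)\neq0$.

We call $\gamma$ *admissible* if it has finitely many critical times, all interior to $I$ and of these types.

A *singular canard* is a reduced solution along which $\det A$ vanishes at an interior time. A *canard* is a family of solutions of (1) converging to it. It is *true* if $A$ is stable just before that time and has an unstable eigenvalue just after.

### 2.4 Normalized slow dynamics and pseudo singular points

The *normalized slow dynamics* is the vector field
$$X=\big(-\det(g_y)\,f,\ \operatorname{adj}(g_y)\,g_xf\big).$$
A *pseudo singular point* is a point $P$ where $g$, $\det g_y$ and $X$ vanish. As in [8], $\sigma_2$ is the sum of the principal $2\times2$ minors of $J=DX(P)$.

Let $L,R$ be kernel bases for $g_y(P)$, and put $e=\binom0R$. For $w,\zeta\in\mathbb R^{k+m}$ define, at $P$,
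$$\Gamma_w\zeta=L\big[D^2g(w,\zeta)+g_x\,Df\,\zeta\big],\qquad B(\zeta)=L\,D^2g(\zeta,e),\qquad K=Lg_xf_yR .$$
A *passage vector* is a vector $w=(f(P),v)$ such that
$$Dg\,w=0,\qquad \Gamma_ww=0 .$$
Differentiating $g(\gamma)=0$ twice shows that the velocity of any reduced solution through $P$ is a passage vector. For such a vector,
$$B=B(w),\qquad \Gamma_we=B+K. \tag{3}$$

## 3. Singularly perturbed systems with $k$ slow and $m$ fast variables

### 3.1 Persistence of singular canards

**Theorem 1.** *An admissible reduced solution is persistent if and only if both of the following hold:*

*(i) $\mathcal L_0$ maps $C^\infty(I,\mathbb R^{k+m})$ onto itself;*

*(ii) $\operatorname{Re}\dot\lambda<0$ at every critical time of type (H).*

**Proof.** *Sufficiency.* Write $\tilde F=F+\varepsilon h$ and insert $\gamma+\sum_{j\ge1}\varepsilon^jz_j$ in (2). Each order prescribes $\mathcal L_0z_j$ in terms of the earlier coefficients, so (i) gives a formal solution. Borel's lemma gives a smooth $\bar z(t,\varepsilon)$ whose residual $\varrho=E_\varepsilon\dot{\bar z}-\tilde F(t,\bar z,\varepsilon)$ is flat in $\varepsilon$.

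Put $\mathcal L_\varepsilon=E_\varepsilon\partial_t-D_z\tilde F(t,\bar z,\varepsilon)$. For $z=\bar z+u$, Eq. (2) becomes
$$\mathcal L_\varepsilon u=-\varrho+\mathcal Q_\varepsilon(u).$$
Here $\mathcal Q_\varepsilon:H^1(I)\to L^2(I)$ is smooth in $(\varepsilon,u)$ near $u=0$, with bounded derivatives of each order. Moreover $\mathcal Q_\varepsilon(0)=0$ and $\|D\mathcal Q_\varepsilon(u)\|\le C\|u\|_{H^1}$.

Call a quantity *moderate* if it is $O(\varepsilon^{-N})$ for some $N$. By Proposition A3, $\mathcal L_\varepsilon$ has a right inverse $G_\varepsilon:L^2(I)\to H^1(I)$ that is smooth in $\varepsilon>0$ and moderate with each of its $\varepsilon$-derivatives. Say $\|G_\varepsilon\|\le\varepsilon^{-N}$. For small $\varepsilon$ the map
$$\phi\mapsto-\varrho+\mathcal Q_\varepsilon(G_\varepsilon\phi)$$
preserves the ball $\|\phi\|_{L^2}\le\varepsilon^{2N+1}$ and has Lipschitz constant $O(\varepsilon)$ there. Its fixed point satisfies $\|\phi\|\le2\|\varrho\|$. So $u=G_\varepsilon\phi$ solves the equation and is $O(\varepsilon^n)$ for every $n$.

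By the implicit function theorem, $\phi$ is smooth in $\varepsilon>0$. Differentiating the fixed point equation shows that its $\varepsilon$-derivatives are moderate. The differential equation then shows that all $(t,\varepsilon)$-derivatives of $u$ are moderate. Rescale $I\times[\varepsilon/2,\varepsilon]$ to a fixed rectangle and use $\|u\|_{C^j}^2\le C_j\|u\|_{C^0}\|u\|_{C^{2j}}$. All derivatives of $u$ are then $O(\varepsilon^n)$ for every $n$. Thus $\bar z+u$ is smooth up to $\varepsilon=0$.

*Necessity of (i).* Take $h=h(t)$ and write $\gamma=(x_0,y_0)$. Differentiating (2) at $\varepsilon=0$ gives
$$\mathcal L_0\,\partial_\varepsilon z=h+F_\varepsilon(\gamma)-(0,\dot y_0),$$
and the right-hand side is arbitrary.

*Necessity of (ii).* Let $t=0$ be of type (H), with $\operatorname{Re}\dot\lambda(0)>4\beta>0$. Since $A(0)$ is invertible, there is a formal slow manifold near $\gamma(0)$. Borel's lemma gives a smooth $Y(x,\varepsilon)$ near $x_0(0)$, with $Y(x_0(t),0)=y_0(t)$, for which
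$$\varrho_1=g(x,Y,\varepsilon)-\varepsilon Y_xf(x,Y,\varepsilon)$$
is flat in $\varepsilon$.

Let $\ell(t)$ be a smooth left eigenvector of $A(t)$ for $\lambda(t)$. Choose $\phi\in C_c^\infty(\mathbb R,\mathbb R^m)$ with
$$\kappa=\int\ell(0)e^{-\lambda(0)s}\phi(s)\,ds\neq0,$$
and put $\delta=e^{-1/\sqrt\varepsilon}$. Add to $g$ the perturbation $-\varrho_1+\delta\phi(t/\varepsilon)$, with $\varrho_1$ cut off away from $x_0(0)$. It is smooth and flat in $\varepsilon$.

If $\gamma$ were persistent, $v=y-Y(x,\varepsilon)$ would be bounded and would satisfy, on a fixed neighborhood of $t=0$,
$$\varepsilon\dot v=(A(t)+O(\varepsilon))v+\delta\phi(t/\varepsilon).$$
Let $\chi$ be a cutoff with small support, equal to $1$ on $[-t_1,t_1]$. Apply Lemma A1 to $u=\chi e^{-\beta t^2/\varepsilon}v$ with $M=A-2\beta t\,\mathrm{Id}$. In the $L^2$ norm this gives
$$\sqrt\varepsilon\,\|u\|\le C\big(\varepsilon\|u\|+\delta\sqrt\varepsilon+e^{-c/\varepsilon}\big),$$
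so $\|u\|\le C\delta$.

The row vector $\varphi=\ell\exp(-\varepsilon^{-1}\int_0^t\lambda)$ is $O(e^{-2\beta t^2/\varepsilon})$. On $[-t_1,t_1]$ we have
$$\varepsilon\frac{d}{dt}(\varphi v)=\delta\,\varphi\,\phi(t/\varepsilon)+O(\varepsilon)\,e^{-\beta t^2/\varepsilon}|u| .$$
Integration and the Cauchy–Schwarz inequality give
$$O(e^{-c/\varepsilon})=\delta\varepsilon(\kappa+o(1))+O(\delta\varepsilon^{5/4}).$$
This is impossible since $\kappa\ne0$. ∎

### 3.2 Two lemmas on the reduced slow system

**Lemma 1.** *Let $A(t,\zeta)$ be smooth, with $A(0,\zeta)=A_0$ and $B(\zeta)=L\,\partial_tA(0,\zeta)R$ invertible, where $L,R$ are kernel bases for $A_0$. Then $tA^{-1}$ extends smoothly to $t=0$, with value $RB(\zeta)^{-1}L$. It is analytic if $A$ is.*

**Proof.** After multiplying on both sides by constant matrices, $A_0=\operatorname{diag}(0,\mathrm{Id})$. Dividing the first $r$ rows by $t$ gives a smooth matrix $\tilde A$. At $t=0$ it is block triangular with diagonal blocks $B(\zeta)$ and $\mathrm{Id}$. Finally $tA^{-1}=\tilde A^{-1}\operatorname{diag}(\mathrm{Id},t\,\mathrm{Id})$. ∎

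The next lemma is the classical theorem of Briot and Bouquet.

**Lemma 2.** *Let $\Psi$ be smooth with $\Psi(0,\zeta_0)=0$. Suppose that no positive integer is an eigenvalue of $D_\zeta\Psi(0,\zeta_0)$. Then $t\dot\zeta=\Psi(t,\zeta)$ has a smooth local solution with $\zeta(0)=\zeta_0$. It is analytic if $\Psi$ is.*

**Proof.** The Taylor coefficients are determined recursively. Let $\bar\zeta$ be a smooth function with these coefficients. If $n$ exceeds twice a Lipschitz constant of $\Psi$, the map
$$u\mapsto\int_0^t\big[\Psi(s,\bar\zeta+u)-s\dot{\bar\zeta}\,\big]\frac{ds}{s}$$
contracts the unit ball of the norm $\sup|t|^{-n}|u|$ on a short interval. The iterates of $0$ do not depend on $n$, so their limit is $O(|t|^n)$ for all $n$. By the equation the same holds for its derivatives. In the analytic case, take for $\bar\zeta$ the Taylor polynomial of degree $n$ and work on a complex disc. ∎

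### 3.3 Canard existence in $\mathbb R^{k+m}$

**Theorem 2.** *Let $w$ be a passage vector at a pseudo singular point $P$ of any corank. Assume*
$$\operatorname{rank}Dg(P)=m,\qquad\det B\neq0,\qquad\det(K+nB)\neq0\quad(n=1,2,\dots). \tag{4}$$

*(a) There is a reduced solution $\gamma$ with $\gamma(0)=P$ and $\dot\gamma(0)=w$.*

*(b) If $t=0$ is of type (S) or (Z), then $\gamma$ is persistent on every compact interval that has $0$ in its interior and contains no other critical time.*

*(c) If $F$ is real analytic, then (1) has solutions $\gamma+O(\varepsilon)$ on a fixed neighborhood of $t=0$, whatever the spectrum of $g_y(P)$.*

The last condition in (4) is a finite test: no positive integer is an eigenvalue of $-B^{-1}K$.

**Proof.** (a) For $\zeta$ near $w$ and small $t\ne0$, put
$$\Phi(t,\zeta)=\big(f,\,-g_y^{-1}g_xf\big)(P+t\zeta).$$
Since $Lg_xf(P)=L\,Dg\,w=0$, Lemma 1 shows that $\Phi$ extends smoothly to $t=0$. It satisfies $Dg(P+t\zeta)\Phi=0$. At $t=0$ this gives $\Phi(0,\zeta)=w+e\beta(\zeta)$ for some $\beta(\zeta)\in\mathbb R^r$. Differentiating the same identity in $t$ and multiplying by $L$ gives
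$$B(\zeta)\beta(\zeta)+\Gamma_w\zeta=0 .$$
Hence $\Phi(0,w)=w$ and $D_\zeta\Phi(0,w)=-eB^{-1}\Gamma_w$. By (3), the non-zero eigenvalues of this matrix are eigenvalues of $-\mathrm{Id}-B^{-1}K$. By (4), none of them is a positive integer.

Lemma 2 therefore solves $t\dot\zeta=\Phi-\zeta$ with $\zeta(0)=w$. The curve $\gamma=P+t\zeta$ satisfies $\dot\gamma=\Phi$. So $g(\gamma)$ is constant, equal to $0$, and $\gamma$ is a reduced solution.

(b) By Theorem 1 it suffices to solve $\mathcal L_0u=(h_1,h_2)$, that is,
$$\dot u_1=f_xu_1+f_yu_2+h_1,\qquad g_xu_1+Au_2+h_2=0 .$$
Differentiate the second equation, substitute the first, and multiply by $tA^{-1}$. Together with $t$ times the first equation, this is a smooth affine system $t\dot u=\Psi(t,u)$ with
$$\Psi(0,u)=-eB^{-1}(\Gamma_wu+\text{const}).$$
Since $Dg(P)$ is onto, some $u(0)$ satisfies the algebraic equation at $t=0$. Since $\Gamma_we=B+K$ is invertible, we can add a vector $e\beta$ so that also $\Psi(0,u(0))=0$.

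Lemma 2 applies, by the eigenvalue computation in (a). Its solution satisfies the algebraic equation, which holds at $0$ and whose derivative holds throughout. The solution extends to the whole interval, because the system is linear and regular for $t\neq0$.

(c) Now $\gamma$ is analytic. Put $t=\rho s$. Let $W$ be the Banach algebra of real series $\sum a_js^j$ with norm $\sum|a_j|$, and let $W^1=\{u\in W:u'\in W\}$. We first show that $\mathcal L_0:(W^1)^k\times W^m\to W^{k+m}$ has a bounded right inverse for small $\rho$.

For this claim we may normalize $A(0)=\operatorname{diag}(0,\mathrm{Id})$ and write $u_2=(u_c,u_h)$. Replace $u_1,u_h$ by $\rho u_1,\rho u_h$ and divide the algebraic equations by $-\rho$. As $\rho\to0$ the operator converges in norm. The limit equations, with coefficients evaluated at $P$, are
$$u_1'-f_yRu_c=h_1,\qquad Lg_xu_1+sBu_c=h_2,$$
and a third equation that gives $u_h$ explicitly. On Taylor coefficients they read $Lg_xu_{1,0}=h_{2,0}$ and, for $n\geq1$,
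$$nu_{1,n}=f_yRu_{c,n-1}+h_{1,n-1},\qquad (B+K/n)\,u_{c,n-1}=h_{2,n}-\tfrac1nLg_xh_{1,n-1}.$$
By (4), $Lg_x$ is onto and the matrices $(B+K/n)^{-1}$ are bounded. So the limit has a bounded right inverse. This is an open property, and the claim follows.

Fix a small $\rho$ and return to the original coordinates. Let $\Pi$ be truncation at degree $n=\lfloor\kappa/\varepsilon\rfloor$, with $\kappa>0$ small. The operator $\varepsilon\partial_t\Pi$ has norm at most $\kappa/\rho$ on $W$, and $\varepsilon\partial_t\Pi y_0=O(\varepsilon)$. The right inverse and the contraction principle give a solution $z=\gamma+O(\varepsilon)$ of
$$\dot x=f(z,\varepsilon),\qquad \varepsilon\partial_t\Pi y=g(z,\varepsilon).$$
For $|t|\le\rho/2$ it solves (1) with an error $O(2^{-n})=O(e^{-c/\varepsilon})$. By Gronwall's lemma, the exact solution with the same value at $0$ differs from it by $O(e^{(C|t|-c)/\varepsilon})$ for small $|t|$. ∎

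### 3.4 The condition $\sigma_2<0$

**Corollary 3.** *Let $P$ be a pseudo singular point with $\operatorname{rank}g_y=m-1$, $\operatorname{rank}Dg=m$ and $\sigma_2<0$.*

- *If $B(e)\ne0$ (a fold), there are exactly two passage vectors. They cross $\{\det g_y=0\}$ in opposite directions.*
- *If $B(e)=0$ (a cusp or worse), there is exactly one.*

*Each passage vector satisfies (4). The corresponding singular canard is persistent on every arc whose only non-hyperbolic point is the interior point $P$, provided $g_y(P)$ has no non-zero imaginary eigenvalue. If $F$ is analytic, a canard exists near $P$ with no further hypothesis.*

**Proof.** Normalize $RL=\operatorname{adj}g_y(P)$, so that $D(\det g_y)\zeta=B(\zeta)$. Since $X(P)=0$, we have $Lg_xf=0$, so some $w=(f(P),v)$ lies in $\ker Dg$. Differentiating
$$X=-\det(g_y)\,(f,v)+\big(0,\ \operatorname{adj}(g_y)(g_xf+g_yv)\big)$$
at $P$ gives
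$$J\zeta=-B(\zeta)\,w+(\Gamma_w\zeta)\,e. \tag{5}$$
Thus $J$ has rank at most two. Since $\sigma_2<0$, it has two real eigenvalues $\lambda_1,\lambda_2$ of opposite signs, whose eigenvectors span the plane of $w$ and $e$.

Formula (5) also holds with $w+\beta e$ in place of $w$. It shows that such a vector is an eigenvector exactly when it is a passage vector. It also shows that $e$ is an eigenvector exactly when $B(e)=0$. This gives the count.

For a passage vector with eigenvalue $\lambda_1$, Eqs. (3) and (5) give $\lambda_1=-B$ and $\lambda_2=B+K$. So $\det g_y$ has derivative $-\lambda_1\neq0$ along it, and
$$K+nB=\lambda_2-(n-1)\lambda_1\neq0\qquad(n\ge1).$$
Theorem 2 applies. ∎

**Remark 1.** For a node, the last condition in (4) becomes the familiar requirement that $\lambda_2/\lambda_1$ is not an integer [3, 15].

**Remark 2.** Consider
$$\dot x_1=-2x_2,\quad\dot x_2=1,\quad\varepsilon\dot y_1=y_2,\quad\varepsilon\dot y_2=x_1+y_1^2+y_1y_2 .$$
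The origin is a Bogdanov–Takens point of the fast system, with $\sigma_2=-4$. Along $\gamma=(-t^2,t,t,0)$ we have $\det A=-2t$ and $\operatorname{tr}A=t$. So $\gamma$ is a true singular canard, and it is persistent on every interval $[-T,T]$. No center manifold reduction to one fast variable is available here.

**Remark 3.** In corank two the sign of $\sigma_2$ is the wrong test. The system $\dot x_i=1$, $\varepsilon\dot y_i=x_i+y_i^2$ $(i=1,2)$ has $\sigma_2=-4$ at the origin but no passage vector.

## 4. Coupled FitzHugh–Nagumo equations

### 4.1 Two neurons

The system studied in [8] is
$$\dot x_i=\frac{y_i+bx_i}{c},\qquad \varepsilon\dot y_1=x_1-\frac{y_1^3}3+y_2,\qquad \varepsilon\dot y_2=x_2-\frac{y_2^3}3+y_1 .$$
Take $c>0$ and $P=(\frac43,-\frac43,1,-1)$, with $R=(1,1)^T$ and $L=-(1,1)$. Then $B(e)=2y_1+2y_2=0$. So $P$ is not a non-degenerate fold, and the theorem of [18] does not apply to it.

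The vector $w=\frac{3+4b}{6c}(2,-2,1,-1)$ is a passage vector, with
$$B=\frac{2(3+4b)}{3c},\qquad K=-\frac2c,\qquad\sigma_2=-B(B+K)=-\frac{16b(3+4b)}{9c^2}.$$
This value of $\sigma_2$ agrees with [8]. Condition (4) holds exactly when
$$b\neq-\tfrac34\quad\text{and}\quad b\neq-\tfrac34\big(1-\tfrac1n\big)\quad(n=1,2,\dots).$$

The reduced solution lies in the invariant plane $x_2=-x_1$, $y_2=-y_1$. Along it $y_1$ is positive and strictly monotone, $\operatorname{tr}A<0$ and $\det A=y_1^4-1$. By Theorem 2, every compact arc with $P$ in its interior is persistent for these values of $b$. This includes perturbations that destroy the invariant plane.

The canard is true for $b<-\frac34$. For $b>0$ we also have $\sigma_2<0$, but the only passage vector leads from the saddle sheet to the attracting one. Away from folds, the direction of a canard must therefore be read from the sign of $B$.

### 4.2 Canard existence for $m$ neurons

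Consider $m$ non-identical neurons with slow stimuli $s_i$:
$$\dot\theta=1,\qquad\dot x_i=\sum_ja_{ij}y_j-b_ix_i+s_i(\theta),\qquad\varepsilon\dot y_i=y_i-\frac{y_i^3}3-x_i .$$
Let $P$ be the point $\theta=0$, $x_i=-\frac23$, $y_i=-1$. There $g_y=0$, so the corank is $m$.

**Proposition 4.** *Suppose that $\dot x_i=0$ at $P$ and $s_i'(0)>0$ for all $i$, and that $a_{ij}\ge0$ for $i\ne j$. Then a persistent true singular canard passes through $P$. Along it all $m$ neurons move from their attracting to their repelling branches.*

**Proof.** Take $L=R=\mathrm{Id}$. The passage equations are
$$2v_i^2=\sum_ja_{ij}v_j+s_i'(0),$$
and $B=2\operatorname{diag}(v_i)$, $K=-(a_{ij})$. Clearly $\operatorname{rank}Dg=m$.

For $v\ge0$, let $T_i(v)$ be the positive root $u$ of $2u^2-a_{ii}u=\sum_{j\ne i}a_{ij}v_j+s_i'(0)$. The map $T$ is continuous and is $O(1+|v|^{1/2})$. By Brouwer's theorem it has a fixed point in a large cube. This gives a passage vector with all $v_i>0$.

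For $n\geq1$, the matrix $(K+nB)\operatorname{diag}(v_i)$ has non-positive off-diagonal entries and row sums $s_i'(0)+2(n-1)v_i^2>0$. It is strictly diagonally dominant, so (4) holds. Finally $A(t)=tB+O(t^2)$, so $t=0$ is an isolated critical time of type (S). Theorem 2 applies. ∎

## 5. Hodgkin–Huxley model

In the form used in [8], the slow variables $x_1,x_2$ are the potassium activation and the sodium inactivation. The fast variables $y_1,y_2$ are the sodium activation and the voltage, with
$$g_1=\frac{\bar y_1(y_2)-y_1}{\tau_3(y_2)},\qquad g_2=\bar I-\bar g_Kx_1^4(y_2-V_K)-\bar g_{Na}y_1^3x_2(y_2-V_{Na})-\bar g_L(y_2-V_L).$$
When the gating variables lie in $(0,1)$,
$$\operatorname{tr}g_y=-\tau_3^{-1}-\bar g_Kx_1^4-\bar g_{Na}y_1^3x_2-\bar g_L<0 .$$
So non-zero imaginary eigenvalues never occur, and a zero eigenvalue is simple.

Moreover $\operatorname{rank}Dg=2$. Indeed, $g_1$ does not depend on $x$ and $\partial g_1/\partial y_1\ne0$, while $D_xg_2\neq0$ because $V_K\neq V_{Na}$.

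Hence $\sigma_2<0$ is the only hypothesis of Corollary 3 that remains to be checked. When it holds, the singular canard is persistent on every compact arc through the point that meets no other zero of $\det g_y$. Such a point is found numerically in [8] for $\bar I\approx-4.1$. We have not repeated that computation.

## 6. Discussion

The persistence of a singular canard is decided by the linearized reduced problem along it and by the direction of its Hopf crossings. No classification of the singularities of the critical manifold is needed. The inequality $\sigma_2<0$ is a sign condition that implies, in corank one, the non-resonance condition (4). Control parameters are covered by Theorem 1, as slow variables with zero velocity.

The results have three limits. They assume $C^\infty$ data. They do not cover crossings with $\det B=0$. Finally, necessity in Theorem 1 concerns families smooth in $\varepsilon$ under all perturbations, so a particular system may still have canards when (i) or (ii) fails.

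## Appendix

### Two model estimates

We write $\|\cdot\|_s$ for the norm of $H^s$. On $\mathbb R$ it is $\|\langle\xi\rangle^s\hat u\|_{L^2}$, where $\langle\xi\rangle=(1+\xi^2)^{1/2}$. We write $\tau(D)$ for the Fourier multiplier $\tau(\xi)$. Constants $C$ depend neither on $\varepsilon$ nor on $s$. Constants $C_s$ may depend on $s$.

An *operator of order $l$* is a family of pseudodifferential operators whose symbols are bounded in $S^l_{1,0}$, uniformly in $\varepsilon$. Such operators are uniformly bounded from $H^s$ to $H^{s-l}$. The symbol of a product is the product of the symbols, up to one order lower [10, Sec. 18.1]. If $T$ has order $l$, commuting it with $\langle D\rangle^{s-l}$ gives
$$\|Tu\|_{s-l}\le C\|u\|_s+C_s\|u\|_{s-1}. \tag{A-1}$$

Recall also that a hyperbolic matrix $M$ has a symmetric *Lyapunov matrix* $H$ with $HM+M^TH\ge\mathrm{Id}$.

**Lemma A1.** *Let $M(t)$ be a smooth real matrix. Suppose that $M(0)$ is hyperbolic, or that $t=0$ is of type (H) for $M$ with $\operatorname{Re}\dot\lambda(0)>0$. Then, for small $\varepsilon$ and smooth $v$ supported near $0$,*
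$$\sqrt\varepsilon\,\|v\|_0\le C\|\varepsilon\dot v-Mv\|_0 .$$

**Proof.** A smooth change of basis adds a term $O(\varepsilon)v$, which can be absorbed. So we may take $M=\operatorname{diag}(M_c,M_h)$, where $M_h$ is hyperbolic and $M_c$, if present, is $\mu(t)\,\mathrm{Id}$ plus a skew matrix, with $t\mu\ge ct^2$.

Let $H$ be a Lyapunov matrix for $M_h(0)$. Put $V=t|v_c|^2+\langle Hv_h,v_h\rangle$ and $\phi=\varepsilon\dot v-Mv$. Then
$$\varepsilon\dot V\ge(\varepsilon+2ct^2)|v_c|^2+\tfrac12|v_h|^2-C(|tv_c|+|v_h|)|\phi|\ge\varepsilon|v|^2-C|\phi|^2 .$$
Integrate over $\mathbb R$. ∎

**Lemma A2.** *Let $\tau$ be bounded, with $(2s+1)\,\xi\operatorname{Im}\tau(\xi)\ge0$ for all $\xi$. Then, for $u\in C_c^\infty$,*
$$|s+\tfrac12|\,\|u\|_s\le\|(t-\tau(D))u\|_{s+1}+|s|\,\|u\|_{s-1}.$$

**Proof.** Put $\phi=(t-\tau(D))u$. Then $\hat\phi=i\hat u'-\tau\hat u$, so
$$\tfrac12(|\hat u|^2)'=\operatorname{Im}\tau\,|\hat u|^2+\operatorname{Im}\langle\hat\phi,\hat u\rangle .$$
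Multiply by $\xi\langle\xi\rangle^{2s}$ and integrate by parts:
$$(s+\tfrac12)\|u\|_s^2+\int\xi\langle\xi\rangle^{2s}\operatorname{Im}\tau\,|\hat u|^2=s\|u\|_{s-1}^2-\int\xi\langle\xi\rangle^{2s}\operatorname{Im}\langle\hat\phi,\hat u\rangle .$$
The two terms on the left have the same sign. The Cauchy–Schwarz inequality finishes the proof. ∎

### A right inverse for the variational equation

**Proposition A3.** *Let $\gamma$ be admissible and satisfy (i) and (ii). Let $\mathcal L_\varepsilon=E_\varepsilon\partial_t-Q(t,\varepsilon)$, with $Q$ smooth and $Q(t,0)=DF(\gamma(t))$. For small $\varepsilon>0$ there is a right inverse $G_\varepsilon:L^2(I)\to H^1(I)$, smooth in $\varepsilon$ and moderate with each of its $\varepsilon$-derivatives.*

**Proof.** Embed $I$ in a circle $\mathbb T$ and extend $Q$ smoothly. Choose a smooth $\theta\ge0$ whose zero set is $I$, and put
$$\mathcal P_\varepsilon=\mathcal L_\varepsilon\mathcal L_\varepsilon^*+\theta^2 .$$
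This operator is self-adjoint and non-negative, with leading part $-E_\varepsilon^2\partial_t^2$. By interpolation,
$$\|u\|_{s+2}\le C_s\varepsilon^{-4}(\|\mathcal P_\varepsilon u\|_s+\|u\|_s). \tag{A-2}$$

We shall prove that its least eigenvalue is at least $\varepsilon^N$, for some $N$ and all small $\varepsilon$. Then $\mathcal P_\varepsilon^{-1}:L^2\to H^2$ and its $\varepsilon$-derivatives are moderate. Extending $h$ by zero, we may take
$$G_\varepsilon h=(\mathcal L_\varepsilon^*\mathcal P_\varepsilon^{-1}h)|_I .$$

Suppose that the bound fails. Then, along a sequence $\varepsilon\to0$, the least eigenvalue is *negligible*, that is, $O(\varepsilon^n)$ for every $n$. We call a sequence of functions negligible if all its Sobolev norms are. We write $O(\varepsilon^\infty)$ for negligible terms.

Let $\psi=(p,q)$ be corresponding real eigenfunctions with $\|\psi\|_0=1$. By (A-2), all their Sobolev norms are moderate. For a sequence with moderate norms, one negligible norm makes all norms negligible, by interpolation. Thus $\mathcal L_\varepsilon^*\psi$ and $\theta\psi$ are negligible. With $M=-A^T$, this gives
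$$\dot p=\alpha_1p+\alpha_2q+O(\varepsilon^\infty),\qquad\varepsilon\dot q-Mq=\alpha_3p+\varepsilon\alpha_4q+O(\varepsilon^\infty), \tag{A-3}$$
where the matrices $\alpha_i(t,\varepsilon)$ are smooth.

We show that $\psi$ is negligible near every point, which contradicts $\|\psi\|_0=1$. Outside $I$ this holds because $\theta>0$.

**Step 1: negative norms.** Near the ends of $I$ the matrix $A$ is invertible, so $\mathcal L_0u=h$ reduces there to a regular linear differential equation. Hence (i) also holds on a slightly larger interval $I'$.

Given $\phi\in C^\infty(\mathbb T)$ and $n$, we can thus solve order by order for a smooth $u=\sum_{j<n}\varepsilon^ju_j$ on $\mathbb T$ with $\mathcal L_\varepsilon u=\phi+O(\varepsilon^n)$ on $I'$. Since $\psi$ is negligible outside $I'$,
$$\langle\psi,\phi\rangle=\langle\mathcal L_\varepsilon^*\psi,u\rangle+\langle\psi,\phi-\mathcal L_\varepsilon u\rangle=O(\varepsilon^n).$$
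By the Banach–Steinhaus theorem in $C^\infty(\mathbb T)$,
$$\text{for every }n\text{ there is }l\text{ such that }\|\psi\|_{-l}=O(\varepsilon^n). \tag{A-4}$$

**Step 2: non-critical times and type (H).** By (ii), Lemma A1 applies to $M=-A^T$ near such a time. By (A-3), $v=q+M^{-1}\alpha_3p$ satisfies
$$|\varepsilon\dot v-Mv|\le C\varepsilon|\psi|+O(\varepsilon^\infty).$$
Let $\chi,\chi_1$ be cutoffs in this neighborhood, with $\chi_1=1$ near $\operatorname{supp}\chi$. Lemma A1 gives $\|\chi v\|_0\le C\sqrt\varepsilon\|\chi_1\psi\|_0+O(\varepsilon^\infty)$. The first equation of (A-3) gives $\|\chi p\|_0\le C\|\chi_1\psi\|_{-1}+O(\varepsilon^\infty)$.

Given $n$, choose $l\ge2$ with $\|\psi\|_{-l}=O(\varepsilon^{n+1})$. Since $\langle\xi\rangle^{-1}\le\varepsilon^{1/l}+\varepsilon^{-1}\langle\xi\rangle^{-l}$, we obtain
$$\|\chi\psi\|_0\le C\varepsilon^{1/l}\|\chi_1\psi\|_0+O(\varepsilon^n),$$
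with constants depending on the cutoffs. Iterating $l\cdot n$ times with nested cutoffs gives $\|\chi\psi\|_0=O(\varepsilon^n)$. So $\chi\psi$ is negligible.

**Step 3: reduction at a zero of $\det A$.** Let $t=0$ be of type (S) or (Z). By Step 2, $\psi$ is negligible near every other nearby time. We may therefore cut it off to a small neighborhood of $0$ and regard it as a function on $\mathbb R$. Both (A-3) and (A-4) remain valid. Put
$$\mathcal N_s^2=\|p\|_{s+1}^2+\|q\|_s^2 .$$
By (A-1) and (A-3),
$$\|p\|_{s+1}\le C\|q\|_s+C_s\mathcal N_{s-1}+O(\varepsilon^\infty).$$

In Steps 4 and 5 we find a bounded function $\tau$, and a half-line of exponents $s$ on which the sign condition of Lemma A2 holds, such that
$$\|(t-\tau(\varepsilon D))q\|_{s+1}\le C\mathcal N_s+C_s\mathcal N_{s-1}+O(\varepsilon^\infty). \tag{A-5}$$
This suffices. Indeed, Lemma A2 then gives
$$|s+\tfrac12|\,\mathcal N_s\le C\mathcal N_s+C_s\mathcal N_{s-1}+O(\varepsilon^\infty).$$
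Since $C$ is independent of $s$, we can fix $s$ with $|s|$ so large that the first term on the right is absorbed. Then use $C_s\mathcal N_{s-1}\le\frac12\mathcal N_s+C_{s,l}\mathcal N_{-l}$ and (A-4). It follows that $\mathcal N_s$ is negligible, and hence so is $\psi$.

**Step 4: type (Z).** Put $d(t,\omega)=\det(i\omega-M(t))$. For small $t$ and real $\omega$ it vanishes only at the origin, where $\partial_td\ne0$. The Malgrange preparation theorem for complex-valued functions [10, Thm. 7.5.5] gives, near the origin,
$$d(t,\omega)=\kappa(t,\omega)\,(t-\tau(\omega)),$$
with $\kappa,\tau$ smooth, $\kappa\ne0$ and $\tau(0)=0$.

For small $\omega\ne0$ we have $\operatorname{Im}\tau(\omega)\neq0$, since otherwise $d$ would have another real zero. As $t$ crosses a short fixed interval around $0$, the argument of $d$ changes by nearly $\pi\operatorname{sgn}\operatorname{Im}\tau(\omega)$. Since $d(t,-\omega)=\overline{d(t,\omega)}$, the product $\omega\operatorname{Im}\tau(\omega)$ has one sign for small $\omega\neq0$.

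Compose $\tau$ with a smooth non-decreasing function that has small range, is the identity near $0$, and is constant near $\pm\infty$. Now $\tau$ is defined on $\mathbb R$, and the sign condition holds on a half-line of exponents $s$.

Let $\chi$ be a cutoff with small support, equal to $1$ near $\operatorname{supp}q$, and put
$$S(t,\omega)=\chi(t)\,(t-\tau(\omega))\,(i\omega-M(t))^{-1}.$$
Near the origin $S=\kappa^{-1}\operatorname{adj}(i\omega-M)$. So $S$ is smooth, and
$$|\partial_t^i\partial_\omega^jS|\le C_{ij}\langle\omega\rangle^{-1-j}.$$
Since $\varepsilon\langle\xi\rangle\le\langle\varepsilon\xi\rangle$, the operator $S(t,\varepsilon D)$ has order $0$ and $\varepsilon S(t,\varepsilon D)$ has order $-1$.

The product $S(t,\varepsilon D)(\varepsilon\partial_t-M)$ equals $\chi(t)(t-\tau(\varepsilon D))$ up to order $-1$. Also
$$(1-\chi)(t-\tau(\varepsilon D))q=[\chi,\tau(\varepsilon D)]q,$$
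and this commutator has order $-1$. Applying $S(t,\varepsilon D)$ to the second equation of (A-3) therefore gives
$$(t-\tau(\varepsilon D))q=T_{-1}q+T_0p+O(\varepsilon^\infty),$$
with $T_l$ of order $l$. Now (A-5) follows from (A-1).

**Step 5: type (S).** We take $\tau=0$ and $s\le-1$. In suitable constant coordinates $q=(q_c,q_h)$, the second equation of (A-3) reads
$$\varepsilon\dot q_c=tM_cq_c+O(t^2|q_c|+|tq_h|)+\phi_c,\qquad\varepsilon\dot q_h=M_hq_h+O(|tq|)+\phi_h .$$
Here $\phi$ is the right-hand side in (A-3). The constant matrices $M_h$ and $M_c$ are hyperbolic, the latter being similar to $-((LR)^{-1}B)^T$.

With Lyapunov matrices $H_c,H_h$, put
$$V=t\langle H_cq_c,q_c\rangle+\vartheta\langle H_hq_h,q_h\rangle,\qquad Z^2=|tq_c|^2+|q_h|^2 .$$
For $0<\vartheta\le1$,
$$\varepsilon\dot V\ge|tq_c|^2+\vartheta|q_h|^2-C\big(\vartheta|tq_c||q_h|+|t|Z^2+\varepsilon|q|^2+Z|\phi|\big).$$
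Choose first $\vartheta$ and then the support small. We get $\varepsilon\dot V\ge cZ^2-C(\varepsilon|q|^2+|\phi|^2)$. Integrate, and use $|Mq|\le CZ$ in (A-3):
$$\varepsilon\|q\|_1\le C\big(\sqrt\varepsilon\|q\|_0+\|p\|_0\big)+O(\varepsilon^\infty).$$
We have $\|q\|_0^2\le\|q\|_1\|q\|_{-1}$ and, by (A-3), $\|p\|_2\le C(\|p\|_0+\|q\|_1)+O(\varepsilon^\infty)$. Hence
$$\varepsilon\mathcal N_1\le C\mathcal N_{-1}+O(\varepsilon^\infty).$$

The function $s\mapsto\mathcal N_s$ is non-decreasing and logarithmically convex. For $s\le-1$ we thus have $\mathcal N_s\le\mathcal N_{-1}$ and $\mathcal N_{s+2}\mathcal N_{-1}\le\mathcal N_s\mathcal N_1$. So, with the same constant $C$,
$$\varepsilon\mathcal N_{s+2}\le C\mathcal N_s+O(\varepsilon^\infty)\qquad(s\le-1). \tag{A-6}$$

By Lemma 1, $tM^{-1}$ is smooth near $0$, and (A-3) gives
$$tq=tM^{-1}(\varepsilon\dot q-\alpha_3p-\varepsilon\alpha_4q)+O(\varepsilon^\infty).$$
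Use (A-1) and the inequality $C_s\|q\|_{s+1}\le\|q\|_{s+2}+C_s'\|q\|_{s-1}$ to get
$$\|tq\|_{s+1}\le C(\varepsilon\mathcal N_{s+2}+\mathcal N_s)+C_s\mathcal N_{s-1}+O(\varepsilon^\infty).$$
Together with (A-6), this is (A-5). ∎

## References

1. J. Argémi, Approche qualitative d'un problème de perturbations singulières dans $\mathbb R^4$, *Equadiff 1978*, 333–340.
2. E. Benoît, Systèmes lents-rapides dans $\mathbb R^3$ et leurs canards, *Astérisque* 109–110 (1983), 159–191.
3. E. Benoît, Perturbation singulière en dimension trois : canards en un point pseudo-singulier nœud, *Bull. Soc. Math. France* 129 (2001), 91–113.
4. M. Canalis-Durand, J.-P. Ramis, R. Schäfke and Y. Sibuya, Gevrey solutions of singularly perturbed differential equations, *J. Reine Angew. Math.* 518 (2000), 95–129.
5. H. Chiba, Periodic orbits and chaos in fast-slow systems with Bogdanov–Takens type fold points, arXiv:0812.1446.
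6. P. De Maesschalck and F. Dumortier, Canard solutions at non-generic turning points, *Trans. Amer. Math. Soc.* 358 (2006), 2291–2334.
7. S. Dyatlov and M. Zworski, Stochastic stability of Pollicott–Ruelle resonances, *Nonlinearity* 28 (2015).
8. J.-M. Ginoux and J. Llibre, Canards existence in FitzHugh–Nagumo and Hodgkin–Huxley neuronal models, arXiv:1808.08109.
9. B. F. F. Gonçalves, I. S. Labouriau and A. A. P. Rodrigues, Synchrony and canards in two coupled FitzHugh–Nagumo equations, arXiv:2503.12596.
10. L. Hörmander, *The Analysis of Linear Partial Differential Operators*, vols. I and III, Springer.
11. H. Jardón-Kojakhmetov, C. Kuehn and M. Steinert, The hyperbolic umbilic singularity in fast-slow systems, arXiv:2202.01662.
12. K. U. Kristiansen and M. G. Pedersen, Mixed-mode oscillations in coupled FitzHugh–Nagumo oscillators: blow-up analysis of cusped singularities, *SIAM J. Appl. Dyn. Syst.* 22 (2023); arXiv:2202.12027.
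13. R. B. Melrose, Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces, in *Spectral and Scattering Theory*, Dekker, 1994.
14. A. I. Neishtadt, Persistence of stability loss for dynamical bifurcations I, II, *Differential Equations* 23 (1987) and 24 (1988).
15. P. Szmolyan and M. Wechselberger, Canards in $\mathbb R^3$, *J. Differential Equations* 177 (2001), 419–453.
16. A. Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces, *Invent. Math.* 194 (2013), 381–513.
17. T. Vo and Y. Wang, A symmetric mechanism for symmetry-breaking in oscillator networks with strong nonlinear coupling, arXiv:2606.17780.
18. M. Wechselberger, À propos de canards, *Trans. Amer. Math. Soc.* 364 (2012), 3289–3309.
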